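# Large-dimension asymptotics and Δ-recursion for Virasoro conformal blocks in any channel and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Virasoro conformal blocks of arbitrary genus, in an arbitrary channel, when all intermediate dimensions become large. If the surface is sewn in the flat coordinates of a suitable quadratic differential, the block tends, order by order in the sewing parameters, to a free-boson determinant. The proof uses Ward identities and holds at finite central charge. It yields a Zamolodchikov-type recursion for every channel, in which the central charge and the external dimensions stay fixed. On the sphere we find the prefactor in closed form in terms of hyperelliptic integrals. For the comb channel this proves the asymptotics and the elliptic recursion proposed by Artemev and Khromov, and extends their formula at fixed momentum differences to any number of points.

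## 1 Introduction

Every correlator of a two-dimensional CFT is assembled from structure constants and Virasoro conformal blocks [1]. The sum over descendants that defines a block is slow, so in practice blocks are computed by recursion. The recursion in the central charge [2] has been extended to all channels and genera [3]. It is the tool behind the recent evaluation of six-point and genus-two amplitudes in $c=1$ string theory [4].

For four points on the sphere there is also a recursion in the intermediate dimension $Q^2/4+P^2$ [5]. It starts from the factorization

$$
\mathfrak F=(16q)^{P^2}x^{\frac{Q^2}4-\Delta_1-\Delta_2}(1-x)^{\frac{Q^2}4-\Delta_2-\Delta_3}\theta_3(q)^{3Q^2-4\sum_i\Delta_i}\,\mathfrak H,\qquad \lim_{P\to\infty}\mathfrak H=1. \tag{1.1}
$$

Here $q$ is the elliptic nome of the cross-ratio $x$, which is the natural parameter of the pillow geometry [6].

Analogues of (1.1) were known in few cases. The one-point torus block was treated in [7]. Cho, Collier and Yin [3] treated the torus necklace channel, and the comb channel on the sphere at the cost of shifting two external dimensions. They left open whether the $q$-expansion has a useful analogue for more points or higher genus. Artemev and Khromov [8] found such an analogue for the comb channel by a WKB analysis of the classical block. The dependence of their prefactor on finite $c$ is a conjecture, which they tested in several ways. They asked about other channels, and expected higher genus to be beyond their method.

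None of these cases has a vertex where three internal edges meet. The goal of this paper is to treat all channels. We prove the following.

1. Choose any channel, in any genus, and a nonzero number $\ell_e$ for each internal edge. Then the block factorizes as $\mathfrak F=\mathfrak f\,\mathfrak H$, with $\mathfrak f$ given by (2.15). The factor $\mathfrak H$ is a series in nomes $q_e$, and it tends to $1$ when the intermediate dimensions go to infinity along $h_e+\Lambda^2\ell_e^2$. This holds for all values of $c$ and of the external dimensions.
2. The series $\mathfrak H$ is determined by the recursion (5.4), whose seed is $1$.
3. In genus zero, $\mathfrak f$ has the closed form (3.7) in every channel. The comb-channel formulas of [8] follow as a special case.

Blocks are treated as formal power series in the sewing parameters, and limits are taken coefficient by coefficient. This is what a recursion requires. We make no claim about the convergence of $\mathfrak H$.

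Several ingredients are known. The simplification of Verma modules at large dimension was used for the necklace channel in [3]. Genus-two blocks at large dimensions were studied semiclassically in [9]. For blocks with one modulus, the order-one term at large momentum has been related to the genus-one free energies of the Seiberg–Witten curve [10, 11]. Gaussian vertices written in flat coordinates are standard in string field theory [12]. The new step is to show that the *Virasoro* vertex tends to such a vertex, for any $c$.

The paper is organized as follows. Section 2 computes the limit for a general channel. Section 3 evaluates the prefactor on the sphere. Section 4 explains the geometry and the relation to period matrices. Section 5 derives and checks the recursion, and section 6 lists open questions. Three calculations are placed in appendices.

## 2 Large-dimension limit in an arbitrary channel

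We use the parametrization

$$
c=1+6Q^2,\quad Q=b+b^{-1},\quad \Delta(P)=\tfrac{Q^2}{4}+P^2,\quad P_{r,s}=\tfrac i2(rb+sb^{-1}),\quad \Delta_{r,s}=\Delta(P_{r,s}). \tag{2.1}
$$

External dimensions are denoted by $\Delta_i$ and intermediate ones by $h_e=\Delta(P_e)$.

### 2.1 Conformal blocks via sewing

A channel is a connected trivalent graph with $g$ loops, $n$ legs and $3g-3+n\geq1$ internal edges. An internal edge $e$ consists of two half-edges $\alpha,\bar\alpha$. Each vertex $v$ carries a sphere with one puncture for each of its three half-edges. For every half-edge $\alpha$, including the legs, we fix an ordering $(\alpha',\alpha'')$ of the other two at its vertex. We let $\zeta_\alpha$ be the Möbius coordinate equal to $0,1,\infty$ at $\alpha,\alpha',\alpha''$.

A *frame* is a choice of local coordinate $w_\alpha=\zeta_\alpha+O(\zeta_\alpha^2)$ at each internal puncture. The identifications $w_\alpha w_{\bar\alpha}=q_e$ sew the spheres into a surface. We call the part of this surface that comes from one sphere a *piece*. From now on, sums over $\alpha,\beta$ run over internal half-edges.

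Each internal half-edge carries a Verma module, and each leg carries a primary field. For a vector field $\xi=\sum_k\xi_{\alpha,k}w_\alpha^{k+1}\partial_{w_\alpha}$ put $L^\alpha[\xi]=\sum_k\xi_{\alpha,k}L_k^\alpha$. The vertex $\rho_v$ is the unique multilinear form that equals $1$ on primary states and obeys the Ward identity

$$
\rho_v\circ\Big(\sum_\alpha L^\alpha[\xi]+\varepsilon_v[\xi]\Big)=0,\qquad
\varepsilon_v[\xi]=\sum_{\text{legs }i}\Delta_i\,\xi'(i)-\frac c{12}\sum_\alpha\operatorname{Res}_\alpha\ \xi\,\{\zeta_\alpha,w_\alpha\}\,dw_\alpha^2 . \tag{2.2}
$$

Here $\xi$ is any rational vector field that has poles only at internal punctures and vanishes at the legs, and $\{\cdot,\cdot\}$ is the Schwarzian derivative. The block in the given frame is

$$
G=\Big(\bigotimes_v\rho_v\Big)\Big(\bigotimes_e\Omega_e\Big),\qquad
\Omega_e=\sum_{|I|=|J|}q_e^{\,h_e+|I|}\,\Gamma^{IJ}\,L_{-I}|h_e\rangle\otimes L_{-J}|h_e\rangle , \tag{2.3}
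$$

where $\Gamma^{IJ}$ is the inverse Gram matrix.

The choice $w_\alpha=\zeta_\alpha$ is the usual plumbing frame [3]. We write $t_e$ for its sewing parameters and $\mathfrak F$ for its block. In genus zero, the familiar function of the positions $z_i$ is $\mathfrak F\prod_i(d\zeta_i/dz)^{\Delta_i}$, and we denote it by $\mathfrak F$ as well.

### 2.2 Flat coordinates

Fix nonzero complex numbers $\ell_e$. Put $\ell_\alpha=\ell_{\bar\alpha}=\ell_e$ on internal edges and $\ell=0$ on legs. In the coordinate $\zeta=\zeta_\alpha$ define

$$
\phi_v=\frac{p(\zeta)\,d\zeta^2}{\zeta^2(1-\zeta)^2},\qquad p(\zeta)=\ell_\alpha^2(1-\zeta)+\ell_{\alpha'}^2\,\zeta-\ell_{\alpha''}^2\,\zeta(1-\zeta). \tag{2.4}
$$

This is the only quadratic differential whose poles are at the punctures, are at most double, and have leading coefficients $\ell^2$. So it does not depend on the half-edge used to write it.

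The *flat frame* is defined by $\phi_v=\ell_\alpha^2\,dw_\alpha^2/w_\alpha^2$. The double cover on which $\sqrt{\phi_v}$ is single-valued is a sphere or a pair of spheres. Near $\alpha$ we *mark* the sheet on which $\sqrt{\phi_v}=\ell_\alpha\,dw_\alpha/w_\alpha$.

The differential $dw^2/w^2$ is invariant under $w\to q/w$. Hence the $\phi_v$ join into one quadratic differential $\phi$ on the sewn surface, with at most simple poles at the legs. Let $\gamma_e$ be a circle $|w_\alpha|=\text{const}$. Integrating $\ell_e\,dw_\alpha/w_\alpha$ around and across the annulus gives

$$
\oint_{\gamma_e}\sqrt\phi=2\pi i\,\ell_e,\qquad q_e=\text{const}\cdot\exp\Big(\frac1{\ell_e}\int_{p_\alpha}^{p_{\bar\alpha}}\sqrt\phi\Big). \tag{2.5}
$$

Here $p_\alpha$ and $p_{\bar\alpha}$ are zeros of $\phi$ or legs, lying in the pieces at the two ends of $e$. The path crosses the annulus $e$ once. The constant does not depend on the moduli, and is fixed by $q_e/t_e\to1$ (appendix A).

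At $t=0$ the squared periods are linear coordinates on the space of quadratic differentials. By the implicit function theorem, the first condition in (2.5) therefore determines $\phi$ on a given surface near the degeneration. The second then gives the nomes.

We also need the kernel

$$
B_v=\frac{p(\zeta,\tilde\zeta)}{\sqrt{p(\zeta)}\sqrt{p(\tilde\zeta)}}\,\frac{d\zeta\,d\tilde\zeta}{(\zeta-\tilde\zeta)^2}, \tag{2.6}
$$

where $p(\zeta,\tilde\zeta)$ is obtained from $p(\zeta)$ by the replacements $\zeta^2\to\zeta\tilde\zeta$ and $\zeta\to\frac12(\zeta+\tilde\zeta)$. On the double cover, $B_v$ is odd in each argument. Its only singularity is a double pole without residue at $\zeta=\tilde\zeta$. Expanding on the marked sheets defines the Neumann coefficients:

$$
B_v=\Big[\frac{\delta_{\alpha\beta}}{(w_\alpha-\tilde w_\beta)^2}+\sum_{k,l\ge1}N^{\alpha\beta}_{kl}\,w_\alpha^{k-1}\tilde w_\beta^{\,l-1}\Big]dw_\alpha\,d\tilde w_\beta . \tag{2.7}
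$$

We set $N^{\alpha\beta}=0$ for half-edges at different vertices. Let $\psi_{\alpha,k}$ be the coefficient of $\tilde w_\alpha^{k-1}d\tilde w_\alpha$ in $B_v$. It is an odd differential with poles only over $\alpha$, and its principal part on the marked sheet is $k\,w_\alpha^{-k-1}dw_\alpha$.

### 2.3 Limit of the vertex

We work in the flat frame and take

$$
h_e=\Lambda^2\ell_e^2+2\Lambda\ell_e\delta_e+O(1),\qquad\Lambda\to\infty, \tag{2.8}
$$

with $c$, $\Delta_i$, $\ell_e$ and $\delta_e$ fixed. The main case is $\delta_e=0$. Nonzero $\delta_e$ is used only for (3.11).

**The modules.** For $k\neq0$ put $a_k=L_k/(\sqrt2\,\Lambda\ell_e)$. Then

$$
[a_k,a_l]=\frac{(k-l)\,a_{k+l}}{\sqrt2\,\Lambda\ell_e}\quad(k+l\ne0),\qquad
[a_k,a_{-k}]=\frac{2kL_0+\frac c{12}(k^3-k)}{2\Lambda^2\ell_e^2}. \tag{2.9}
$$

We identify the Verma module with a Fock space through the basis of ordered monomials $a_{-k_1}\cdots a_{-k_m}|h_e\rangle$. By (2.9), at each level the matrices of the $a_k$ converge to those of oscillators with $[a_k,a_l]=k\delta_{k+l,0}$. The Gram matrix then converges to the Fock one, which is invertible. Therefore

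$$
q_e^{-h_e}\Omega_e\ \longrightarrow\ \exp\Big(\sum_{k\ge1}\frac{q_e^k}{k}\,a^\alpha_{-k}a^{\bar\alpha}_{-k}\Big)|0\rangle\otimes|0\rangle .
$$

**The Ward identity.** Fix $\alpha$ and $k\ge1$. There is a unique vector field $\xi$ that is holomorphic away from $\alpha$, vanishes at the other two punctures, and equals $\big(\ell_\alpha^{-1}w_\alpha^{1-k}+O(w_\alpha)\big)\partial_{w_\alpha}$ at $\alpha$.

Consider the odd function $f=\xi\sqrt{\phi_v}$ on the double cover. On the marked sheet at $\beta$ it has the expansion $\sum_lf_{\beta,l}w_\beta^l$ with $f_{\beta,l}=\ell_\beta\xi_{\beta,l}$. It is regular at the legs, because $\xi$ vanishes there. Its only poles lie over $\alpha$, with principal part $w_\alpha^{-k}$ on the marked sheet. Thus $df+\psi_{\alpha,k}$ is a holomorphic differential in genus zero, and so it vanishes. This gives

$$
f_{\beta,l}=-N^{\alpha\beta}_{kl}/l\qquad(l\ge1).
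$$

Now insert $\xi$ into (2.2). The modes $L_l$ with $l\ne0$ contribute $\sqrt2\,\Lambda\sum f_{\beta,l}\,a_l^\beta$. The zero modes contribute

$$
\sum_\beta\xi_{\beta,0}L_0^\beta=\Lambda^2\sum_\beta\ell_\beta^2\,\xi_{\beta,0}+2\Lambda\sum_\beta f_{\beta,0}\,\delta_\beta+O(1).
$$

The coefficient of $\Lambda^2$ is the sum of all residues of the one-form $\xi\phi_v$, so **it vanishes**. This is the reason for using the flat frame. The term $\varepsilon_v[\xi]$, which contains $c$ and the external dimensions, is $O(1)$. Dividing by $\sqrt2\,\Lambda$ we get

$$
\rho_v\circ\Big(a^\alpha_{-k}-\sum_{\beta}\sum_{l\ge1}\frac{N^{\alpha\beta}_{kl}}{l}\,a_l^\beta+\sqrt2\sum_\beta f_{\beta,0}\,\delta_\beta+O(\Lambda^{-1})\Big)=0, \tag{2.10}
$$

where the error term preserves the level.

Every basis monomial of positive level is some $a^\alpha_{-k}$ applied to a basis monomial of lower level. The other operators in (2.10) do not raise the level and have finite limits. By induction on the total level, $\rho_v$ has a finite limit. That limit is the unique normalized solution of (2.10) without the error term. For $\delta_e=0$ it is

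$$
\lim_{\Lambda\to\infty}\rho_v=\langle0|\exp\Big(\frac12\sum_{\alpha,\beta}\sum_{k,l\ge1}\frac{N_{kl}^{\alpha\beta}}{kl}\,a_k^\alpha a_l^\beta\Big). \tag{2.11}
$$

### 2.4 Limit of the block

Each coefficient of $G$ is a finite sum of products of vertices and inverse Gram matrices, so we may pass to the limit in (2.3). For $\delta_e=0$ the contraction of the two Gaussian states gives

$$
\lim_{\Lambda\to\infty}G\prod_eq_e^{-h_e}=Z(q):=\det(1-DN)^{-1/2},\qquad D^{\alpha\beta}_{kl}=\delta_{\beta\bar\alpha}\,\delta_{kl}\,\frac{q_e^k}{k}. \tag{2.12}
$$

The function $Z$ depends on the graph and on $\ell$, but not on $c$ or on any dimension.

It remains to return to the plumbing frame. Appendix A shows that the two frames describe the same surfaces, with $q_e=t_e(1+O(t))$, and that

$$
\mathfrak F(t)=e^{cS}\prod_iJ_i^{\Delta_i}\;G(q). \tag{2.13}
$$

Here $J_i$ is the derivative, at the leg $i$, of the coordinate $\zeta_i$ of the flat-frame piece with respect to that of the plumbing-frame piece. The function $S$ depends neither on $c$ nor on the dimensions.

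The proof of (2.13) also applies to a neutral free boson, which has $c=1$ and all dimensions zero. In any frame its vertex is (2.11), with $B_v$ replaced by $d\zeta\,d\tilde\zeta/(\zeta-\tilde\zeta)^2$. Its block is the corresponding determinant, which we call $Z_0$ in the flat frame and $Z_0^{\rm pl}$ in the plumbing frame. Hence

$$
e^S=Z_0^{\rm pl}(t)\big/Z_0(q). \tag{2.14}
$$

We have proved the first result. **For every channel and all nonzero $\ell_e$, define $\mathfrak H$ by**

$$
\mathfrak F=\mathfrak f\;\mathfrak H(h|q),\qquad
\mathfrak f=\Big(\frac{Z_0^{\rm pl}}{Z_0}\Big)^{c}\,Z\,\prod_iJ_i^{\Delta_i}\prod_eq_e^{\,h_e}. \tag{2.15}
$$

**Then, order by order in the $q_e$,**

$$
\mathfrak H\big(\{h_e+\Lambda^2\ell_e^2\}\,\big|\,q\big)=1+O(\Lambda^{-2}). \tag{2.16}
$$

The rate follows because each coefficient is a rational function of $\Lambda^2$ with a finite limit.

### 2.5 Checks

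**Pillow and necklace.** At a vertex with two legs, $\zeta=w/(1+w/4)^2$ and $N_{kl}=k\,16^{-k}\delta_{kl}$. For the four-point block this gives $Z=\prod_k(1-(q_1/16)^{2k})^{-1/2}$, the known pillow factor [6]. For a necklace with equal $\ell_e$ one finds $Z=\prod_k(1-(q_1\cdots q_n)^k)^{-1}$, as in [3].

**Genus two.** Take two identical vertices joined by three edges (the theta graph), with all $\ell_e=1$. Then $w=\zeta+\frac12\zeta^2+\frac9{16}\zeta^3+\dots$, $N_{11}^{\alpha\alpha}=-\frac{11}{16}$, and $N_{11}^{\alpha\beta}=\pm\frac12$ for $\alpha\neq\beta$. Thus

$$
Z=1+\frac{121}{512}\sum_eq_e^2+\frac14\sum_{e<f}q_eq_f+O(q^3). \tag{2.17}
$$

For comparison, set all $h_e=h$ and compute the flat-frame vertex directly. Its values on $L_{-1}^2|h\rangle$ and $L_{-2}|h\rangle$ are $-11h/8$ and $-5c/32$. The exact coefficient of $q_1^2$ is therefore

$$
\frac{(4h+\frac c2)\frac{121}{64}h^2-\frac{165}{64}c\,h^2+\frac{25}{256}c^2h(2h+1)}{4h(2h+1)(4h+\frac c2)-36h^2}.
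$$

This tends to $121/512$ for every $c$.

## 3 Closed form for spherical $n$-point blocks

### 3.1 Computation of the prefactor

In genus zero $Z_0^{\rm pl}=1$. Indeed, $N^{\alpha\alpha}=0$ for the neutral boson in Möbius coordinates, so $\operatorname{Tr}(DN)^m$ is a sum over closed paths without backtracking. A tree has no such paths.

Let $z$ be a global coordinate on the sewn sphere. Let $z_1,\dots,z_n$ be the legs and $z_{n+1},\dots$ the zeros of $\phi$, all at finite positions. Write

$$
\phi=C\prod_j(z-z_j)^{d_j}dz^2,\qquad C_j=C\prod_{m\ne j}(z_j-z_m)^{d_m},\qquad \sum_jd_j=-4. \tag{3.1}
$$

The orders $d_j$ are read off from (2.4).

- A vertex with two legs contributes two simple poles.
- A vertex with one leg contributes a simple pole and a simple zero. If its two values of $\ell^2$ agree, these cancel and the leg has $d_j=0$.
- A vertex without legs contributes two simple zeros. They merge into a double zero if $\ell_\alpha\pm\ell_{\alpha'}\pm\ell_{\alpha''}=0$.

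On its own piece, each of these points and the form of $\phi$ near it are independent of $q$. So, for a fixed local coordinate $\zeta$ on the piece, $C_j=\text{const}\cdot(d\zeta/dz)^{d_j+2}$ at $z_j$. In particular, the Jacobian factor of the leg $i$ is $\text{const}\cdot C_i^{\Delta_i/(d_i+2)}$.

We now compute $Z_0$ and $Z$. Appendix B shows that

$$
q_e\partial_{q_e}\log Z=\frac1{2\pi i}\oint_{\gamma_e}w\,T_B(w)\,dw,\qquad
T_B(w)=\frac12\lim_{\tilde w\to w}\Big[\frac{B}{dw\,d\tilde w}-\frac1{(w-\tilde w)^2}\Big]. \tag{3.2}
$$

Here $B$ is the odd Bergman kernel of the double cover defined by $\sqrt\phi$, normalized to have zero periods along the lifts of the $\gamma_e$. The same formula holds for $Z_0$, with $B=dz\,d\tilde z/(z-\tilde z)^2$.

**A residue formula.** Let $X$ be a quadratic differential that is regular at infinity and has the form

$$
X=\sum_j\Big[\frac{A_j}{(z-z_j)^2}+\frac{\partial_{z_j}\log U}{z-z_j}\Big]dz^2,
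$$

with constants $A_j$ and a function $U$ of the $z_j$. Then

$$
\frac1{2\pi i}\oint_{\gamma_e}(w\partial_w)\,X=q_e\partial_{q_e}\log\Big(U\prod_jC_j^{-A_j/(d_j+2)}\Big). \tag{3.3}
$$

To prove this, let $\xi$ be the velocity $q_e\partial_{q_e}z$ of a point held fixed on its piece. It is a holomorphic vector field on each side of $\gamma_e$. Differentiating $w_\alpha w_{\bar\alpha}=q_e$ shows that its value on the $\bar\alpha$ side minus its value on the $\alpha$ side is $w_\alpha\partial_{w_\alpha}$. The left side of (3.3) is thus the sum of all residues of $\xi X$, which is

$$
\sum_j\big[A_j\,\xi'(z_j)+\xi(z_j)\,\partial_{z_j}\log U\big].
$$

Finally, $q_e\partial_{q_e}z_j=\xi(z_j)$ and $q_e\partial_{q_e}\log C_j=-(d_j+2)\,\xi'(z_j)$. This gives (3.3).

**The function $Z_0$.** Put $\Phi=\int\sqrt\phi$, so that $w=\text{const}\cdot e^{\Phi/\ell_e}$. The chain rule for the Schwarzian derivative gives

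$$
T_B(w)\,dw^2=T_B(z)\,dz^2+\frac{dw^2}{24w^2}-\frac1{12}\{\Phi,z\}\,dz^2. \tag{3.4}
$$

For $Z_0$ we have $T_B(z)=0$. By (3.1), the last term of (3.4) has the form of $X$, with

$$
A_j=\frac{d_j(d_j+4)}{96},\qquad U=\prod_{j<m}(z_j-z_m)^{d_jd_m/48}\ \propto\ C^{1/24}\prod_jC_j^{d_j/96}.
$$

So (3.2) and (3.3) integrate to

$$
Z_0\ \propto\ C^{1/24}\prod_eq_e^{1/24}\prod_jC_j^{-\frac{d_j}{48(d_j+2)}}. \tag{3.5}
$$

**The function $Z$.** The double cover is the hyperelliptic curve $y^2=\prod'_j(z-z_j)$. A prime restricts a sum or product to points with odd $d_j$. Choose a basis of cycles $A_I$ among the lifts of the $\gamma_e$, and put $\mathcal A_{IJ}=\oint_{A_I}z^{J-1}dz/y$. We use Zamolodchikov's result for a boson on a hyperelliptic curve [13] (see also appendix A of [14]):

$$
T_B(z)={\sum_j}'\Big[\frac{1/16}{(z-z_j)^2}+\frac{\partial_{z_j}\log Z_{\rm tw}}{z-z_j}\Big],\qquad
Z_{\rm tw}=(\det\mathcal A)^{-1/2}{\prod_{j<m}}'(z_j-z_m)^{-1/8}. \tag{3.6}
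$$

Then (3.2)–(3.4) give $Z/Z_0\propto Z_{\rm tw}\prod'_jC_j^{-1/(16(d_j+2))}$.

We substitute into (2.15) and use $Z_0^{-c}Z=Z_0^{-6Q^2}\,(Z/Z_0)$. **In any channel on the sphere the prefactor is**

$$
\mathfrak f=\mathcal N\,\prod_eq_e^{P_e^2}\;C^{-Q^2/4}\,\prod_jC_j^{\kappa_j}\;(\det\mathcal A)^{-1/2}{\prod_{j<m}}'(z_j-z_m)^{-1/8}, \tag{3.7}
$$

with exponents

$$
\kappa_j=\begin{cases}
\Delta_j-\frac{Q^2}8-\frac1{16}, & d_j=-1,\\[2pt]
\frac12\Delta_j, & d_j=0,\\[2pt]
\frac{Q^2}{24}-\frac1{48}, & d_j=1,\\[2pt]
\frac{Q^2}{16}, & d_j=2.
\end{cases} \tag{3.8}
$$

The constant $\mathcal N$ is fixed by the leading OPE term. To send a simple pole to infinity, one omits all differences that contain it and sets its $C_j$ equal to $C$.

### 3.2 Comb channel

Place the fields at $0,x,y_1,\dots,y_{n-4},1,\infty$ and take all $\ell_e=1$. The points $0,x,1,\infty$ are simple poles, the $y_k$ are regular points, and there are no zeros. The period condition gives

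$$
\phi=\frac{\theta_3(q)^{-4}\,dz^2}{z(1-z)(z-x)},\qquad \det\mathcal A\propto\theta_3(q)^2,
$$

where $q=e^{-\pi K(1-x)/K(x)}$. Put $u_k=\frac i2\int_x^{y_k}\sqrt\phi$, which is the variable $u(y_k,x)$ of [8]. For $n\geq5$ the nomes (2.5) are

$$
q_1=4e^{2iu_1},\qquad q_k=e^{2i(u_k-u_{k-1})}\ \ (1<k<n-3),\qquad q_{n-3}=4q\,e^{-2iu_{n-4}}. \tag{3.9}
$$

For $n=4$ the only nome is $16q$. Formula (3.7) becomes

$$
\begin{aligned}
\mathfrak f={}&\prod_eq_e^{P_e^2}\;x^{\frac{Q^2}4-\Delta_1-\Delta_2}(1-x)^{\frac{Q^2}4-\Delta_2-\Delta_{n-1}}\prod_k\big(y_k(1-y_k)(y_k-x)\big)^{-\frac12\Delta_{k+2}}\\
&\times\theta_3(q)^{3Q^2-4(\Delta_1+\Delta_2+\Delta_{n-1}+\Delta_n)-2\sum_k\Delta_{k+2}}.
\end{aligned} \tag{3.10}
$$

This is the prefactor proposed in [8] for fixed differences of dimensions, including its conjectured dependence on $Q$. For $n=4$ it is (1.1).

One can instead keep fixed the differences $\delta P_k$ of the momenta on the edges $k$ and $k+1$, so that $\delta P_k=\delta_k-\delta_{k+1}$ in (2.8). Appendix C shows that in this limit

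$$
\mathfrak H\longrightarrow\prod_k\Big(\frac{i\,e^{-2iu_k}\,\Theta_1'(0|q)}{2\,\Theta_1(2u_k|q)}\Big)^{\delta P_k^2}\ \prod_{j<k}\Big(e^{-2iu_j}\,\frac{\Theta_1(u_k-u_j|q)}{\Theta_1(u_k+u_j|q)}\Big)^{2\,\delta P_j\,\delta P_k}. \tag{3.11}
$$

For $n=5$, (3.10) and (3.11) together give the main asymptotic formula of [8]. That paper does not treat this limit for $n>5$.

### 3.3 Trifundamental and other channels

For every tree there is a choice of $\ell$ that makes the period conditions linear. Suppose $k$ vertices have two legs. Assign to them numbers whose total is zero and which have no other vanishing partial sum. Let $\ell_e$ be the sum of the numbers on one side of $e$.

Then all zeros of $\phi$ are double, and $\sqrt\phi=R(z)\,dz/\sqrt{Y(z)}$. Here $Y$ vanishes at the $2k$ legs of those vertices, and $R$ has degree $k-2$. The curve $y^2=Y(z)$ depends only on the insertion points, and (2.5) is a linear system for the coefficients of $R$.

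The first new case is the six-point trifundamental channel, in which the pair $(z_{2e-1},z_{2e})$ fuses into the edge $e=1,2,3$. Take $\ell_1+\ell_2+\ell_3=0$, for instance $\ell=(1,1,-2)$. With $Y=\prod_{j=1}^6(z-z_j)$,

$$
\sqrt\phi=\frac{\sqrt C\,(z-z_0)\,dz}{\sqrt{Y(z)}},\qquad \oint_{\gamma_e}\sqrt\phi=2\pi i\,\ell_e,\qquad q_e\propto\exp\Big(\frac1{\ell_e}\int_{z_0}^{z_{2e}}\sqrt\phi\Big).
$$

We have $C_j=C(z_j-z_0)^2/Y'(z_j)$ at the legs and $C_0=C/Y(z_0)$ at the double zero $z_0$. Formula (3.7) reduces to

$$
\mathfrak f=\mathcal N\prod_{e=1}^3q_e^{P_e^2}\;\frac{\prod_{1\le j<m\le6}(z_j-z_m)^{Q^2/4}}{\big(C^3\,Y(z_0)\big)^{\frac{5Q^2}{16}+\frac18}\,\sqrt{\det\mathcal A}}\ \prod_{j=1}^6\Big(\frac{C\,(z_j-z_0)^2}{Y'(z_j)}\Big)^{\Delta_j}. \tag{3.12}
$$

## 4 Geometric interpretation

For positive $\ell_e$, the metric $|\phi|$ makes the annulus $e$ a flat cylinder of circumference $2\pi\ell_e$. Up to a constant, $-\ell_e\log q_e$ is its complexified length. A vertex with two legs is half of a pillow. A vertex without legs is Mandelstam's light-cone vertex when one circumference is the sum of the other two. When the three circumferences are equal, it is the symmetric cubic vertex of closed string field theory.

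In higher genus the nomes are again abelian integrals. For the theta graph with $\ell_1+\ell_2+\ell_3=0$, the form $\sqrt\phi$ is the holomorphic differential of the genus-two surface with periods $2\pi i\ell_e$. The three nomes come from its integrals between its two zeros, taken through the three cylinders.

We can also settle the conjecture of [8] that the period matrix of the WKB curve controls spherical blocks in every channel. Let all momenta grow with fixed generic ratios. The flat frame depends only on the ratios of the $\ell_e$, so we may take $\ell_e=P_e$. Every vertex then contributes two branch points, and the double cover has genus $n-3$.

Let $A_e$ be a lift of $\gamma_e$. Let $B_e$ be the cycle that runs between branch points at the two ends of $e$ and returns on the other sheet. After adding multiples of $A$-cycles to the $B_e$, these form a canonical basis. Call its period matrix $\boldsymbol\tau$. By (2.5), the holomorphic differential $\sqrt\phi$ has $A$-periods $2\pi iP_e$ and $B$-periods $2P_e\log q_e+\text{const}$. Hence

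$$
\prod_eq_e^{P_e^2}=\text{const}\cdot\exp\Big(i\pi\sum_{e,f}P_e\,\boldsymbol\tau_{ef}\,P_f\Big).
$$

This proves the conjecture for the leading exponential. The other factors in (3.7) are of order one and depend on the moduli even when all $\Delta_i=0$, as is already visible in (1.1). They must be added to the period-matrix formula stated in [8].

## 5 Applications: Δ-recursion in any channel

### 5.1 Derivation of the recursion

Assume that $b^2$ is irrational. We use three standard facts about Verma modules [2, 15, 16], in the form collected in section 2.2 of [3].

- The inverse Gram matrix has simple poles at $h=\Delta_{r,s}$, $r,s\geq1$, and no others. At such a point there is a singular vector $\chi_{r,s}=(L_{-1}^{rs}+\dots)|h\rangle$, which generates a Verma module of dimension $\Delta_{r,-s}=\Delta_{r,s}+rs$.
- The residue of $\Omega_e$ is $A_{r,s}$ times the tensor $\Omega_e$ of this submodule.
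- With $\chi_{r,s}$ at $\alpha$ and primary states elsewhere, the plumbing-frame vertex equals $\pi_{r,s}(P_{\alpha'},P_{\alpha''})$.

The two functions are

$$
A_{r,s}=\frac12\prod_{j=1-r}^{r}\ \prod_{k=1-s}^{s}(jb+kb^{-1})^{-1},\qquad
\pi_{r,s}(P',P'')=\prod_{j,k}\big((P'-P_{j,k})^2-P''^2\big). \tag{5.1}
$$

The first product omits $(j,k)=(0,0)$ and $(r,s)$. The second runs over $j=1-r,3-r,\dots,r-1$ and $k=1-s,3-s,\dots,s-1$.

The third fact holds in the flat frame too, because $\chi_{r,s}$ is primary and $w_\alpha=\zeta_\alpha+O(\zeta_\alpha^2)$. The restriction of $\rho_v$ to the submodule obeys (2.2). By uniqueness, it is $\pi_{r,s}$ times the vertex with dimension $\Delta_{r,-s}$.

Now consider one coefficient of $\mathfrak H(\{h_f+\lambda\ell_f^2\}|q)$ as a rational function of $\lambda$. The vertices are polynomial in the dimensions, so poles occur only when some edge $e$ has dimension $\Delta_{r,s}$. At that point the intermediate dimensions are

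$$
\tilde h_f=h_f+\frac{\ell_f^2}{\ell_e^2}\,(\Delta_{r,s}-h_e). \tag{5.2}
$$

Let $\tilde P$ denote the corresponding momenta, with the external ones unchanged. Let $h^{(e;r,s)}$ be the collection (5.2) with its $e$-th entry replaced by $\Delta_{r,-s}$.

If the differences $h_e/\ell_e^2-h_f/\ell_f^2$ avoid a countable set, two edges never degenerate together, and all poles are simple. The coefficient of the pole is $q_e^{rs}R^e_{r,s}\,\mathfrak H(h^{(e;r,s)}|q)$, where

$$
R^e_{r,s}=A_{r,s}\;\pi_{r,s}(\tilde P_{\alpha'},\tilde P_{\alpha''})\;\pi_{r,s}(\tilde P_{\bar\alpha'},\tilde P_{\bar\alpha''}). \tag{5.3}
$$

If $e$ is a loop, both singular vectors enter the same vertex and are removed one after the other. In that case the first factor $\pi_{r,s}$ has $P_{r,s}$ at $\bar\alpha$, and the second has $P_{r,-s}$ at $\alpha$. Division by $Z$ does not affect the form of the residue, since $Z$ is independent of the dimensions.

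By (2.16) the value at $\lambda=\infty$ is $1$. Expanding in partial fractions and setting $\lambda=0$, we obtain **the recursion for an arbitrary channel and genus:**

$$
\boxed{\ \mathfrak H(h|q)=1+\sum_e\sum_{r,s\ge1}\frac{q_e^{\,rs}\,R^e_{r,s}}{h_e-\Delta_{r,s}}\ \mathfrak H\big(h^{(e;r,s)}\big|q\big).\ } \tag{5.4}
$$

Each step raises the order in $q$, so every coefficient is reached in finitely many steps. Each step shifts the differences above by amounts from a countable set, so generic dimensions remain generic. The coefficients are rational in $b$ and in the dimensions, and non-generic values at which the block is finite are obtained as limits.

For the comb channel, (5.4) with the nomes (3.9) is the elliptic recursion of [8]. The middle nomes are printed there as $e^{2i(u_k-u_{k+1})}$. The form (3.9) is the one that agrees with the prefactor of that paper.

### 5.2 Analytic checks

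**Genus two.** For the theta graph with $\ell_e=1$, two steps of (5.4) and the expansion (2.17) give the coefficient of $q_1q_2$ in $Z\mathfrak H$:

$$
\frac14+\frac{(h_3-h_2)^2(h_3-h_1-1)^2}{4h_1(h_2-h_1)}+\frac{(h_3-h_1)^2(h_3-h_2-1)^2}{4h_2(h_1-h_2)}
=\frac{\big[(h_3-h_1)(h_3-h_2)+h_1+h_2-h_3\big]^2}{4h_1h_2}.
$$

The expression in square brackets is the flat-frame vertex on $L_{-1}|h_1\rangle\otimes L_{-1}|h_2\rangle\otimes|h_3\rangle$. So the right side is what (2.3) gives directly.

**Trifundamental channel.** Put the first pair at $0,x$, and let the other two pairs coalesce at $1$ and $\infty$. The block must reduce to a four-point block with external dimensions $\Delta_1,\Delta_2,h_2,h_3$. To first order in $x$ the ingredients of (3.12) are

$$
q_1\propto x\big(1+\tfrac x2\big),\quad q_2\propto1+\tfrac x2,\quad q_3\propto1-\tfrac x2,\quad Y(z_0)\propto1-2x,\quad\det\mathcal A\propto1+\tfrac x2,
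$$

together with $\prod(z_j-z_m)\propto x(1-2x)$ and $C_{1,2}\propto x^{-1}(1\pm x\ell_2/\ell_1)$. The remaining factors do not depend on $x$.

The terms with $Q^2$ cancel, and the relative correction to $\mathfrak f$ is

$$
x\Big[\frac{h_1+h_2-h_3}{2}+(\Delta_1-\Delta_2)\frac{\ell_2}{\ell_1}\Big].
$$

The recursion contributes

$$
x\,\frac{\Delta_2-\Delta_1}{2h_1}\Big[h_1+h_2-h_3+2h_1\frac{\ell_2}{\ell_1}\Big].
$$

In the sum $\ell$ drops out. What remains is the standard coefficient $(h_1+\Delta_2-\Delta_1)(h_1+h_2-h_3)/2h_1$.

## 6 Conclusion

Several questions remain open.

- We have not determined the domain of convergence of $\mathfrak H$, and we have not tested (5.4) numerically. The ratios of the $\ell_e$ are free, and it would be useful to know which choice works best in string amplitudes such as those of [4].
- In higher genus, (2.15) gives the prefactor through determinants. Equation (3.2) has the form of the equations that define the Bergman tau function [17], so an expression in theta functions should exist.
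- The cancellation behind (2.10) is just the residue theorem. It may extend to superconformal and $W$-algebra blocks.

## A Change of frame

That a change of local coordinates affects a block only through an anomaly is a standard principle [18]. We prove the form needed for (2.13).

Interpolate between the two frames by $w^s_\alpha=(1-s)\zeta_\alpha+s\,w_\alpha$, $0\le s\le1$. Write $\partial_sw^s_\alpha=\eta_\alpha(w^s_\alpha)$, and regard $\eta_\alpha=O(w^2)$ as a vector field. All modes below refer to $w^s_\alpha$. The transformation law of descendants and the invariance of the Gram form give

$$
\partial_s\rho_v=-\rho_v\circ\sum_\alpha L^\alpha[\eta_\alpha],\qquad L_k^{\bar\alpha}\,\Omega_e=q_e^k\,L^\alpha_{-k}\,\Omega_e\quad(k\geq0). \tag{A.1}
$$

We look for holomorphic vector fields $\xi$ on the pieces, vanishing at the legs, and numbers $\nu_e$ such that

$$
\xi_{\alpha,-k}=-q_e^k\,(\xi_{\bar\alpha,k}-\eta_{\bar\alpha,k})\quad(k\ge1),\qquad \nu_e=-\xi_{\alpha,0}-\xi_{\bar\alpha,0}. \tag{A.2}
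$$

On each sphere the modes $\xi_{\alpha,-k}$ with $k\geq1$ can be prescribed freely, and they determine the other modes linearly. By Cauchy estimates, the coefficients of this linear map grow at most geometrically. So (A.2) is solved by iteration, both as a power series and analytically for small $q$. The solution satisfies $\xi=O(q)$ and $\nu_e=O(q)$.

Let the sewing parameters evolve by $d\log q_e/ds=\nu_e$ with $q_e(0)=t_e$. Then $q_e(s)=t_e(1+O(t))$.

Conditions (A.2) say that moving the points of each piece with velocity $-\xi$ preserves the relations $w_\alpha^sw_{\bar\alpha}^s=q_e(s)$. This motion therefore identifies the sewn surfaces for all $s$. Its derivative at the leg $i$ is

$$
J_i=\exp\Big(-\int_0^1\xi'(i)\,ds\Big).
$$

By (A.1), $dG/ds$ is $G$ with the insertion of $-\sum_\alpha L^\alpha[\eta_\alpha]+\sum_e\nu_eL_0^e$. Add to it the Ward identities (2.2) for $\xi$ at all vertices. At each order in $q$ this involves only rational vector fields. The operator that now acts on $\Omega_e$ is

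$$
L^\alpha[\xi-\eta_\alpha]+L^{\bar\alpha}[\xi-\eta_{\bar\alpha}]+\nu_eL_0^\alpha .
$$

It annihilates $\Omega_e$ by (A.1) and (A.2). Hence $dG/ds=\sum_v\varepsilon_v[\xi]\,G$. Integrating over $s$ gives (2.13), with

$$
S=\frac1{12}\int_0^1ds\sum_\alpha\operatorname{Res}_\alpha\ \xi\,\{\zeta_\alpha,w_\alpha^s\}\,(dw^s_\alpha)^2 .
$$

The argument used only (2.2) and (A.1), so it also applies to the Fock modules of a free boson.

## B Derivative of the determinant

We prove (3.2) in any genus, using the classical sewing construction of the Bergman kernel [19].

Glue the double covers of the pieces so that the marked sheet at $\alpha$ meets the unmarked sheet at $\bar\alpha$. This gives the cover defined by $\sqrt\phi$, since $dw_\alpha/w_\alpha=-dw_{\bar\alpha}/w_{\bar\alpha}$. Cutting it along the lifts of the $\gamma_e$ leaves surfaces of genus zero. So there is a unique odd kernel $B$ that has the singularity of $B_v$ and zero periods along these lifts.

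Write an odd differential with zero periods near $\alpha$ as

$$
\sum_{k\ge1}\big(\sigma^+_{\alpha,k}\,w_\alpha^{k-1}+k\,\sigma^-_{\alpha,k}\,w_\alpha^{-k-1}\big)dw_\alpha .
$$

It continues through the annuli exactly when $\sigma^-=D\sigma^+$.

Fix a point $y$ on the piece $v$. On the pieces we have $B(\cdot,y)=B_v(\cdot,y)+\sum\sigma^-_{\alpha,k}\psi_{\alpha,k}$, where the first term is present only on $v$. Therefore $\sigma^+=\psi(y)+N\sigma^-$. Solving these two relations gives, for $x$ and $y$ on the piece $v$,

$$
B(x,y)=B_v(x,y)+\psi(x)^TM\,\psi(y),\qquad M=D(1-ND)^{-1}.
$$

The series converge for small $q$, because $N_{kl}$ grows at most geometrically.

The integral in (3.2) is the coefficient of $w_\alpha^{-2}$ in $\frac12\psi^TM\psi$. By (2.7) and the symmetry of $M$, this is $\sum_kk\,(MN)^{\alpha\alpha}_{kk}$. On the other hand,

$$
q_e\partial_{q_e}\log Z=\tfrac12\operatorname{Tr}\big[(q_e\partial_{q_e}D)\,N(1-DN)^{-1}\big]=\sum_kq_e^k\big[N(1-DN)^{-1}\big]^{\bar\alpha\alpha}_{kk}=\sum_kk\,(MN)_{kk}^{\alpha\alpha}.
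$$

This proves (3.2).

For $Z_0$ the argument is the same, with each piece covered by two copies of itself. In genus zero the resulting cover is trivial, and $B=dz\,d\tilde z/(z-\tilde z)^2$.

## C The comb channel at fixed momentum differences

Take all $\ell_e=1$ in (2.8), and solve (2.10) at each vertex.

At an end vertex, $f=w^{-m}-16^{-m}w^m$ has no constant term. The limiting state is $\exp\big(\sum_m16^{-m}a_{-m}^2/2m\big)|0\rangle$.

At the vertex with the leg $y_k$, let $\alpha$ and $\beta$ belong to the edges $k$ and $k+1$. The function with a pole at $\alpha$ is $f=w_\alpha^{-m}-1$ on the marked sheet at $\alpha$, and $f=1-w_\beta^m$ on the marked sheet at $\beta$. The function with a pole at $\beta$ is obtained by exchanging the labels. So the vertex becomes the operator

$$
:\!\exp\Big(\lambda_k\sum_{m\ge1}\frac{a_{-m}-a_m}{m}\Big)\!:\,,\qquad\lambda_k=-\sqrt2\,\delta P_k .
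$$

Put $X_k=q_1\cdots q_k/4=e^{2iu_k}$, and note that $q_1\cdots q_{n-3}=16q$. In terms of $\mathsf b=a_m/\sqrt m$, the mode $m$ contributes

$$
\langle0|\,e^{q^{2m}\mathsf b^2/2}\prod_k:\!\exp\Big(\frac{\lambda_k}{\sqrt m}\big(X_k^{-m}\mathsf b^\dagger-X_k^m\mathsf b\big)\Big)\!:\ e^{\mathsf b^{\dagger2}/2}|0\rangle ,
$$

with $k$ increasing to the left. The value at $\lambda=0$ is the contribution of this mode to $Z$. The normalized two-point functions are

$$
\langle\mathsf b\,\mathsf b\rangle=\frac1{1-q^{2m}},\qquad\langle\mathsf b^\dagger\mathsf b\rangle=\langle\mathsf b^\dagger\mathsf b^\dagger\rangle=\frac{q^{2m}}{1-q^{2m}} .
$$

Define $\vartheta(X)=\prod_{j\ge0}(1-q^{2j}X)(1-q^{2j+2}/X)$, so that

$$
-\log\vartheta(X)=\sum_{m\geq1}\frac{X^m+q^{2m}X^{-m}}{m(1-q^{2m})}.
$$

Wick's theorem and summation over $m$ give

$$
\lim\mathfrak H=\prod_k\Big(\frac{\prod_{j\ge1}(1-q^{2j})^2}{\vartheta(X_k^2)}\Big)^{\delta P_k^2}\prod_{j<k}\Big(\frac{\vartheta(X_k/X_j)}{\vartheta(X_jX_k)}\Big)^{2\,\delta P_j\,\delta P_k}.
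$$

This is (3.11), by the identities $\Theta_1(u|q)=iq^{1/4}e^{-iu}\,\vartheta(e^{2iu})\prod_{j\geq1}(1-q^{2j})$ and $\Theta_1'(0|q)=2q^{1/4}\prod_{j\geq1}(1-q^{2j})^3$.
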